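\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{Periodic Points on the Boundaries of Wandering Domains\\ of Entire Functions of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the boundary of a wandering domain can contain a fixed point, which settles a question raised by Evdoridou, Mart\'i-Pete and Rempe. For every $\rho\in[0,\infty]$ we construct an entire function of order $\rho$ with a bounded wandering domain whose boundary contains the whole boundary of an attracting Fatou component, and with it periodic points of all periods. We also obtain a Jordan wandering domain with a fixed point on its boundary, for a function of order and lower order $\frac12$. Among functions of positive lower order, the value $\frac12$ is optimal.
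\end{abstract}

\section{Introduction}
Let $f$ be a transcendental entire function, with iterates $f^n$. Its \emph{Fatou set} $\mathcal F(f)$ is the largest open set on which the iterates form a normal family, and its \emph{Julia set} is $\mathcal J(f)=\C\setminus\mathcal F(f)$. Given a component $U$ of $\mathcal F(f)$, write $U_n$ for the component that contains $f^n(U)$. If the $U_n$ are pairwise distinct, $U$ is a \emph{wandering domain}. The \emph{order} and \emph{lower order} of $f$ are the upper and lower limits of $\log\log M_f(r)/\log r$ as $r\to\infty$, where $M_f(r)=\max_{|z|=r}|f(z)|$. Background can be found in \cite{BR}.

Points inside a wandering domain cannot have bounded orbits. This long-standing problem was settled recently by Drach, Pardo-Sim\'on and U\v cakar \cite{DPU} and by Prochorov, Rempe and Waterman \cite{PRW}. Most boundary points behave like interior ones: Rippon and Stallard \cite{RS11} showed that if the iterates tend to infinity in a wandering domain, then they do so at almost every boundary point, in the sense of harmonic measure. Mart\'i-Pete, Rempe and Waterman \cite{MRW} constructed exceptional boundary points, whose orbits oscillate.

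The approximation schemes behind such examples \cite{EL,Boc,MRW} move a \emph{compact} set through a sequence of disjoint positions, so every point of the set has an unbounded orbit. In their study of wandering compact sets, Evdoridou, Mart\'i-Pete and Rempe \cite{EMR} point out that it is not known whether the boundary of a wandering domain can contain a fixed point. Such a point would lie on the boundary of every $U_n$. We show that this can happen, for functions of any order.

\begin{thm}\label{thm:main}
For every $\rho\in[0,\infty]$ there is a transcendental entire function $f$ of order $\rho$ with a bounded simply connected wandering domain $U$ and an invariant attracting Fatou component $V$ such that
\[
\partial V\subset\partial U .
\]
Moreover, $\partial V$ is a Jordan curve on which $f$ is conjugate to $z\mapsto z^2$ on the unit circle. In particular, $\partial U$ contains repelling periodic points of every period.
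\end{thm}

Functions of order less than $\frac12$ have large minimum modulus on many circles, and all but finitely many of these circles must be crossed by some $U_n$. If the growth is regular, this is impossible, as follows quickly from known results.

\begin{prop}\label{prop:no}
If $f$ has order less than $\frac12$ and positive lower order, then every boundary point of every wandering domain of $f$ has an unbounded orbit.
\end{prop}

Accordingly, the functions we construct for Theorem \ref{thm:main} have lower order zero. We make no claim about which points of $\partial V$ are accessible from $U$. A second construction gives regular growth and the simplest possible topology.

\begin{thm}\label{thm:jordan}
There is an entire function $f$, with $\log M_f(r)$ comparable to $\sqrt r$ for large $r$, that has a wandering domain which is a bounded Jordan domain with a repelling fixed point on its boundary.
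\end{thm}

\begin{cor}
Among entire functions of positive lower order, the least order at which the boundary of a wandering domain can contain a fixed point is $\frac12$.
\end{cor}

Our method comes from Gl\"ucksam and Pardo-Sim\'on \cite{GP}, who built on \cite{EGP}. They realise bounded simply connected domains with analytic boundary as wandering domains of functions of small order. To do so, they modify the function at a sparse sequence of scales, gluing in each new model map with H\"ormander's $\bar\partial$-theorem. A single subharmonic weight then controls both the error and the growth.

We use this scheme with a different model. At each scale we make the function almost constant along a spiral, which adds a preimage of the spiral to the wandering domain. The domain therefore grows at every step. We steer these additions so that they wind around $V$ and approach $\partial V$. Small order permits only a short spiral at each scale, and the proof shows that the short advances add up. The idea of slowing down an orbit by long stretches on which a function of small order stays small is due to Rippon and Stallard \cite{RS13}.

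\medskip\noindent\textbf{Structure of the article.}
Section 2 collects the tools. Section 3 proves the approximation lemma for one spiral. In Section 4 we build a sequence of polynomials and steer the spirals, and in Section 5 we take the limit and prove Theorem \ref{thm:main}. Section 6 contains the proofs of Proposition \ref{prop:no} and Theorem \ref{thm:jordan}.

\section{Preliminaries}
\subsection{Notation}
\begin{itemize}[itemsep=0pt]
\item $B(z,r)$ is an open disk, $[a,b]$ is a straight segment in $\C$, and $dm$ is area measure.
\item $C$ and $c$ denote positive constants that may change from line to line. In Sections 2 and 3 they are absolute.
\item We often use the logarithmic coordinate $\zeta=\log z$. Horizontal segments in $\zeta$ are radial in $z$.
\end{itemize}

\subsection{The approximation method}
We use H\"ormander's theorem in the following form; compare \cite[Section 2.2]{GP}.

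\begin{prop}\label{prop:dbar}
Let $u\not\equiv-\infty$ be subharmonic in $\C$, let $h\colon\C\to\C$ be locally Lipschitz, and suppose that $I^2:=\iint|\bar\partial h|^2e^{-u}\,dm<\infty$. Then there is an entire function $g$ with
\begin{equation}\label{eq:L2}
\iint |g-h|^2\frac{e^{-u}}{(1+|z|^2)^2}\,dm\le I^2 .
\end{equation}
For $0<r\le1$ put $\mathcal E(z,r)=Cr^{-1}(1+|z|^2)\,I\sup_{B(z,r)}e^{u/2}$. Then:
\begin{enumerate}[label=$(A_\arabic*)$,itemsep=0pt]
\item $|g(z)-h(z)|\le\mathcal E(z,r)$ if $h$ is holomorphic in $B(z,r)$;
\item $|g(z)|\le\sup_{B(z,1)}|h|+\mathcal E(z,1)$ for all $z$.
\end{enumerate}
\end{prop}
\begin{proof}
By \cite[Theorem 4.2.1]{Hor}, the equation $\bar\partial\beta=\bar\partial h$ has a solution such that $g=h-\beta$ satisfies \eqref{eq:L2}. By Weyl's lemma $g$ is entire. The two bounds follow from the mean value property and the Cauchy--Schwarz inequality.
\end{proof}

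The next statement is immediate from Rouch\'e's theorem.

\begin{lem}\label{lem:rouche}
Let $\eta$ be holomorphic on $\mathcal N\subset\C$ with $|\eta|\le\varepsilon<r$. Then $\zeta\mapsto\zeta+\eta(\zeta)$ has a holomorphic right inverse $H$ on $\{\zeta:\overline B(\zeta,r)\subset\mathcal N\}$, and $|H(\zeta)-\zeta|\le\varepsilon$.
\end{lem}

\subsection{Fatou components and fast escaping points}
\begin{lem}\label{lem:koebe}
Let $U$ be a Fatou component with a fixed point $p\in\partial U$. Then every $U_n$ is simply connected and, with $d_U$ the hyperbolic distance,
\[
|f^n(z)-p|\le e^{2d_U(z,w)}|f^n(w)-p|\qquad(z,w\in U,\ n\ge0).
\]
\end{lem}
\begin{proof}
We have $p\in\partial U_n$ for all $n$. If some $U_n$ were multiply connected, then $\dist(0,U_k)\to\infty$ by Baker's theorem \cite[Theorem 3.1]{Baker}, which is impossible. By Koebe's theorem, the hyperbolic density of $U_n$ at $z$ is at least $1/(2|z-p|)$. Now apply the Schwarz--Pick lemma.
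\end{proof}

Fix $R$ with $M_f(r)>r$ for $r\ge R$, and let $M_f^n$ denote the iterates of $M_f$. The \emph{fast escaping set} $A(f)$ consists of the points $z$ for which there is $k$ with $|f^{n+k}(z)|\ge M_f^n(R)$ for all $n$. We use two facts from \cite{RS12}: $\mathcal J(f)=\partial A(f)$, and a Fatou component that meets $A(f)$ has its closure in $A(f)$.

\section{Approximating along a spiral}
Fix $K\ge1$, $\ell\ge2$, an integer $N\ge1$ and a $K$-Lipschitz function $\varphi\colon\R\to\R$ with $\varphi(0)=0$. Put $\omega=1/(20KN)$. We use coordinates $(t,\vartheta)\in\R\times(-\pi,\pi]$ given by $z=\exp(t+i\varphi(t)+i\vartheta)$, and define
\[
T=\{-\omega\le t\le\ell+1,\ |\vartheta|\le\min(1,2\omega+t)\},\qquad X=\overline B(0,e^{-\omega})\cup T,\qquad q(z)=\frac1{1+z^N}.
\]
Thus $X$ is a disk with a spiral tube attached. The function $q$ is close to $1$ on most of the disk and close to $0$ on most of the tube. The neck of the tube passes between two of its poles.

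\begin{lem}[Local construction]\label{lem:local}
We have $|q|\le160K$ on $X$, and there is a polynomial $S$ with
\[
|S-q|\le e^{-N}\ \text{ on }X,\qquad \deg S\le (KNe^{\ell})^{C_0K^2},
\]
where $C_0\ge1$ is an absolute constant.
\end{lem}

\begin{proof}
Write $Z=KNe^\ell$. For $j=1,2,3$ let $X_j$ consist of $0$ and the points within distance $j\omega/4$ of $X$, measured on the $(t,\vartheta)$-cylinder. The change of coordinates from $(t,\vartheta)$ to $\log z$ is $2K$-bi-Lipschitz.

\smallskip\noindent\textbf{The model map.}
Let $z\in X_3$. If $|t|\ge\omega/4$, then $|1+z^N|\ge1-e^{-N\omega/4}\ge1/(160K)$. Otherwise $|\vartheta|\le4\omega$, so $|\arg z|\le5K\omega=1/(4N)$ and $|1+z^N|\ge1$. Hence $|q|\le160K$ on $X_3$. Choose a Lipschitz function $\chi$ with values in $[0,1]$, equal to $1$ on $X_2$ and to $0$ outside $X_3$, with $|\nabla\chi|\le CK/\omega$. Put $h=\chi q$.

\smallskip\noindent\textbf{The subharmonic function.}
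Let $G$ be the Green function of the complement of $X_1$ with pole at infinity, extended by zero. Comparison with disks gives
\[
\log|z|-\ell-2\le G(z)\le\log^+(2|z|).
\]
Take a point in the support of $\nabla\chi$, say with $\vartheta\ge0$. Its distance from $X_1$ on the cylinder is at least $\omega/4$. If $t\le\ell+1$, move in the direction $(1,2)$ until $\vartheta=\pi$ or $t=\ell+3$, and then increase $t$ up to $\ell+3$. If $t>\ell+1$, only increase $t$. After travelling a length $s$, the distance to $X_1$ is at least $c\min(1,\omega+s)$. So the integral of $1/\dist(\cdot,X_1)$ along the path is at most $C(\ell+\log(1/\omega))\le C\log Z$. In the coordinate $\log z$ it is at most $CK^2\log Z$. Since $G\ge1$ at the end of the path, Harnack's inequality gives
\[
G\ge Z^{-CK^2}\quad\text{on the support of }\nabla\chi .
\]

\smallskip\noindent\textbf{Bounding the integral.}
Apply Proposition \ref{prop:dbar} with $u=2kG$, where $k\in\mathbb N$, and call the resulting function $S$. Both $|\bar\partial h|$ and the area of its support are at most $Z^C$, so $I\le Z^C\exp(-kZ^{-CK^2})$. Disks of radius $c\omega/K$ centred on $X$ lie in $X_1$, where $u=0$ and $h=q$. By $(A_1)$,
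\[
|S-q|\le Z^C\exp(-kZ^{-CK^2})\quad\text{on }X.
\]
As $N\le Z$, this is at most $e^{-N}$ for some $k\le Z^{C_0K^2}-2$. By $(A_2)$, $S(z)=O(|z|^{k+2})$, so $S$ is a polynomial of degree at most $k+2$.
\end{proof}

\section{Constructing a sequence of polynomials}
\subsection{Setting the stage}
Fix $\rho\in[0,\infty]$ and a sequence $\rho_m\to\rho$ with $\frac1{m+1}\le\rho_m\le m+1$ for $m\ge0$. Let $A$ be a large absolute constant; all estimates below hold once $A$ is large enough. We construct points $\zeta_m$ with real parts $t_m$, starting from $d_{-1}=t_{-1}=A$ and $\zeta_0=A^2$. For $m\ge0$ put
\[
r_m=t_{m-1}+3,\qquad R_m=e^{r_m},\qquad d_m=\lceil R_m^{\rho_m}\rceil,\qquad L_m(\zeta)=d_m(\zeta-r_m).
\]
So $L_m$ is the monomial $(z/R_m)^{d_m}$ in logarithmic coordinates.

A \emph{step} at time $m$ is the choice of an arc $\Gamma_m$ from $\zeta_m$ to a point $\xi_m$ with real part $s_m<t_m$. The arc must be the graph of a $K_m$-Lipschitz function over $[s_m,t_m]$, where
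\begin{equation}\label{eq:adm}
1\le K_m\le d_{m-1}^{1/4},\qquad 2\le\ell_m:=t_m-s_m\le\lambda_m:=\frac{t_m}{4C_0(m+2)K_m^2}.
\end{equation}
We then set $\zeta_{m+1}=L_m(\xi_m)$. The following bounds will be used freely.

\begin{prop}\label{prop:sizes}
Whatever steps are chosen, for all $m\ge0$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\frac13d_{m-1}t_{m-1}\le t_m\le d_{m-1}t_{m-1}$ and $\min(d_{m-1},t_{m-1})\ge2^mA$;
\item $t_{m-1}/(m+1)\le\log d_m\le2(m+1)t_{m-1}$;
\item $d_m\ge d_{m-1}^{100(m+1)}$ and $t_m\le d_m^{1/2}$.
\end{enumerate}
In particular $\lambda_m\ge10$ whenever $K_m\le d_{m-1}^{1/4}$.
\end{prop}
\begin{proof}
The case $m=0$ is clear. Suppose the bounds hold up to $m$. Then $s_m\ge\frac78t_m$ and $r_m\le\frac12t_m$, so $t_{m+1}=d_m(s_m-r_m)$ satisfies (a). Part (b) follows from the definition of $d_{m+1}$. By (a) and (b),
\[
\frac{\log d_{m+1}}{\log d_m}\ge\frac{d_{m-1}}{6(m+2)^2}\ge100(m+2).
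\]
Finally, $t_{m+1}\le d_mt_m\le d_{m+1}^{1/100}(m+2)\log d_{m+1}\le d_{m+1}^{1/2}$.
\end{proof}

\subsection{The polynomials}
Let $f_0(z)=z^2+(z/R_0)^{d_0}$. Suppose that $f_m$ and the step $\Gamma_m$ are given. Apply Lemma \ref{lem:local} with $K=K_m$, $\ell=\ell_m$ and $N=d_m^5$, and with the function $\varphi$ whose graph over $[0,\ell_m]$ is $\Gamma_m-\xi_m$, extended by constants. With $w=e^{\xi_m}$ and $v=e^{\zeta_{m+1}}=(w/R_m)^{d_m}$, define
\[
Q_m(z)=v+(f_m(z)-v)\,S(z/w),\qquad f_{m+1}(z)=Q_m(z)+(z/R_{m+1})^{d_{m+1}}.
\]
By \eqref{eq:adm} and Proposition \ref{prop:sizes},
\begin{equation}\label{eq:deg}
\log\deg S\le C_0K_m^2(\ell_m+6\log d_m)\le\frac{t_m}{2(m+2)}\le\tfrac12\log d_{m+1}.
\end{equation}
So, inductively, $\deg Q_m\le2d_{m+1}^{1/2}$ and $\deg f_m=d_m$. We also define
\[
E_m=wT\cup\{e^\zeta:|\zeta-\xi_m|\le d_m^{-2},\ \re\zeta\le s_m-\omega\},\qquad \Delta_m=\exp B(\zeta_m,d_{m-1}^{-1/2}).
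\]
The set $E_m$ contains $\exp\Gamma_m$. Since $(1+K_m)d_{m-1}^{-1/2}<1$, its interior contains $\Delta_m$.

\begin{prop}\label{prop:poly}
Let $F$ be one of the $f_k$ with $k>m$, or their limit. Then:
\begin{enumerate}[label=$(P_\arabic*)$,itemsep=1pt]
\item $|f_m(z)(z/R_m)^{-d_m}-1|\le e^{-d_m/2}$ for $|z|\ge eR_m$;
\item $|F-f_m|\le2e^{-d_m^3}$ for $|z|\le e^{s_m-1}$;
\item $F(e^\zeta)=\exp(L_m(\zeta)+\eta(\zeta))$ with $|\eta|\le e^{-d_m/3}$, for $r_m+1\le\re\zeta\le s_m-d_m^{-3}$;
\item $F(E_m)\subset\Delta_{m+1}$;
\item $|F^m(z)-f_m^m(z)|\le e^{-d_m}$ whenever $|f_m^m(z)|\le e^{t_m+1}$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $d=d_m$. Property $(P_1)$ holds for $m=0$. Assume it for $m$. Then $|f_m|$ and $|v|$ are at most $e^{d^2}$ for $|z|\le e^{t_m+1}$, where also $|z/R_{m+1}|^{d_{m+1}}\le e^{-d_{m+1}}$. Hence
\begin{equation}\label{eq:model}
\bigl|f_{m+1}(z)-v-(f_m(z)-v)q(z/w)\bigr|\le e^{-d^4}\qquad(z\in wX).
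\end{equation}
For $|z/w|\le e^{-d^{-3}}$ we have $|1-q(z/w)|\le2|z/w|^N$. This gives $|f_{m+1}-f_m|\le e^{-d^3}$ for $|z|\le|w|/e$.

On the circle $|z|=|w|/e$ we have $|Q_m|\le e^{d^2+1}$. By the maximum principle and \eqref{eq:deg},
\begin{equation}\label{eq:Q}
\log|Q_m(z)|\le d^2+1+2d_{m+1}^{1/2}\log|z|\qquad(|z|\ge|w|/e).
\end{equation}
Since $t_m\le d\le d_{m+1}^{1/100}$, this yields $(P_1)$ for $m+1$. Summing the bounds on $f_{k+1}-f_k$ gives $(P_2)$.

The disk $|z|\le e^{s_{m+1}-1}$ contains $wX$, so by $(P_2)$ we may replace $f_{m+1}$ by $F$ in \eqref{eq:model}, at the cost of doubling the error. In the range of $(P_3)$ we have $|f_m-v|\le3|v|=3|z/R_m|^d|w/z|^d$. Therefore
\[
|F-f_m|\le|z/R_m|^d\bigl(6|z/w|^{N-d}+2e^{-d^4}\bigr)\le e^{-d}|z/R_m|^d,
\]
and $(P_3)$ follows from $(P_1)$.

Let $z\in E_m$ and $t=\log|z/w|$. If $t\le d^{-3}$, then $|\log(z/w)|\le d^{-2}$. So $|f_m(z)-v|\le3|v|/d$, while $|q(z/w)|\le160d^{1/4}$. If $t>d^{-3}$, then $|f_m(z)-v|\le3|v|e^{dt}$ and $|q(z/w)|\le2e^{-Nt}$. In both cases \eqref{eq:model} gives $|F(z)/v-1|\le\frac12d^{-1/2}$, which proves $(P_4)$.

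Finally, by $(P_1)$, an orbit of $f_m$ that leaves $B(0,eR_m)$ has modulus greater than $e^{d-1}>e^{t_m+1}$ at all later times. So in $(P_5)$ the points $z,\dots,f_m^{m-1}(z)$ lie in that disk. On $B(0,e^2R_m)$ we have $|f_m'|\le e^{3d}$, and $(P_2)$ applies. The error after $m$ iterations is thus at most $2me^{3md}e^{-d^3}\le e^{-d}$.
\end{proof}

By $(P_3)$ and Lemma \ref{lem:rouche}, there is a holomorphic map $H_m$, depending on $F$, with
\begin{equation}\label{eq:inv}
F(e^{H_m(\zeta)})=e^\zeta,\qquad |H_m(\zeta)-L_m^{-1}(\zeta)|\le e^{-d_m/3}\qquad\text{for }2d_m\le\re\zeta\le t_{m+1}-2d_m^{-2}.
\end{equation}
By $(P_2)$, every $f_k$ is within $3e^{-d_0}$ of $z^2$ on $B(0,R_0/e)$. In particular, it maps $B(0,\frac12)$ into itself.

\subsection{Steering the spirals}
Suppose that steps have been chosen at all times before $n$, and put
\[
\mathcal S_n=\{t_n-10<\re\zeta<t_n-1\},\qquad Z_n=\Delta_n\cup\exp[\zeta_n-2,\zeta_n].
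\]
We say that $(\ast_n)$ holds if the following two objects exist.
\begin{itemize}[itemsep=0pt]
\item A holomorphic map $\psi_n\colon\mathcal S_n\to B(0,e^{t_0})$ with $f_n^n\circ\psi_n=\exp$, such that a continuous branch of $\arg\psi_n$ is unbounded on every vertical line.
\item A continuum $\gamma_n$ containing $e^{\zeta_0}$ and $\psi_n(\zeta_n-2)$, with $f_n^n(\gamma_n)\subset Z_n$.
\end{itemize}
The continuum $\gamma_n$ will be part of the wandering domain. The first condition says that it reaches the level curves of $|f_n^n|$ that surround $0$. Clearly $(\ast_0)$ holds, with $\psi_0=\exp$ and $\gamma_0=\exp[\zeta_0-2,\zeta_0]$.

The points $\psi_n(\zeta+2\pi ik)$ are non-critical preimages of $e^\zeta$ under the polynomial $f_n^n$. Two of them with $0\le k\le d_n^n$ must coincide, so $\psi_n$ has a period $2\pi iD$ with $1\le D\le d_n^n$. Thus $\psi_n$ maps each vertical line to a closed curve with non-zero winding number about $0$. We write
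\[
\mathcal C_n=\psi_n(t_n-6+i\R).
\]

\begin{thm}\label{thm:round}
Suppose that $(\ast_n)$ holds. Then there are $n'\ge n+3$ and steps at times $n,\dots,n'-1$ such that:
\begin{enumerate}[label=$(S_\alph*)$,itemsep=1pt]
\item $(\ast_{n'})$ holds, with $\gamma_{n'}\supset\gamma_n$;
\item $\Gamma_n=[\zeta_n-3,\zeta_n]$;
\item every point of $\mathcal C_n$ is within distance $3e^{t_0}/(n+1)$ of $\gamma_{n'}$;
\item $t_{n'}=L_{n'-1}\circ\dots\circ L_n(b)$ for some $b\le t_{n-1}+14$.
\end{enumerate}
\end{thm}

\paragraph{Outline of the proof.}
We plan a path in the logarithmic plane at time $n$. Its lift first winds many times around $0$, and then descends past the critical levels of $f_n^n$ without leaving the level curves that surround $0$. The path is too long for one step, so each step takes a short piece of its current image. We then pull all the pieces back to time $0$.

\begin{proof}
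Write $P=f_n^n$ and $\psi=\psi_n$. For $t>0$, let $W(t)$ be the component of $\{|P|<e^t\}$ containing $0$. Suppose $e^t$ is not the modulus of a critical value. Then, by the maximum principle, $\{|P|=e^t\}$ is a union of Jordan curves with disjoint interiors, and $\partial W(t)$ is the only one that surrounds $0$. For such $t\in(t_n-10,t_n-1)$ it follows that $\partial W(t)=\psi(t+i\R)$.

\smallskip\noindent\textbf{The path.}
The polynomial $P$ has at most $nd_n$ critical values. Put $\sigma=1/(4(n+1)d_n)$. We can choose $b\in[r_n+10,r_n+11]$ and $\theta_0\in\R$ so that no critical value $e^\zeta$ has $|\re\zeta-b|<\sigma$ or $|\im\zeta-\theta_0|<\sigma$.

Take a point of $\partial W(b)$ at which $\arg P=\theta_0$, and lift the ray of argument $\theta_0$ outwards from it. At each level $t>b$ the lift lies on $\partial W(t)$. It therefore passes through a point $\psi(t+i\theta)$ with $\theta\equiv\theta_0$ modulo $2\pi$. By periodicity we may assume that
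\begin{equation}\label{eq:theta}
2\pi(n+1)D\le\theta-\im\zeta_n\le2\pi(n+2)D.
\end{equation}
By the monodromy theorem, $\psi$ extends holomorphically, with $P\circ\psi=\exp$, to
\[
\mathcal N=\mathcal S_n\cup\{b<\re\zeta<t_n-1,\ |\im\zeta-\theta|<\sigma\}\cup\mathcal S',\qquad\mathcal S'=\{|\re\zeta-b|<\sigma\}.
\]
The line $\re\zeta=b$ is mapped onto $\partial W(b)$. Hence $\psi$ is periodic on $\mathcal S'$ and maps each vertical line in $\mathcal S'$ to a closed curve winding around $0$. These curves lie inside the curves $\psi(t+i\R)$ coming from $\mathcal S_n$, so $|\psi|<e^{t_0}$ on $\mathcal S'$.

Let $\Pi$ be the polygonal path with vertices
\[
\zeta_n,\qquad\zeta_n-4,\qquad t_n-8+i\theta,\qquad b+i\theta.
\]
It is a $K$-Lipschitz graph, where $K=2(n+2)d_n^n\le d_{n+1}^{1/4}$.

\smallskip\noindent\textbf{The steps.}
Put $\Lambda_m=L_{m-1}\circ\dots\circ L_n$ and $b_m=\Lambda_m(b)$, with $\Lambda_n$ the identity. The maps $\Lambda_m$ preserve slopes. By induction, $b_m\ge10d_{m-1}\ge r_m+10$ for $m>n$.

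Take $\Gamma_n=[\zeta_n-3,\zeta_n]$ and $\Gamma_{n+1}=L_n([\zeta_n-4,\zeta_n-3])$, with $K_n=K_{n+1}=1$. These satisfy \eqref{eq:adm}. For $m\ge n+2$ put $K_m=K$, and let $\Gamma_m$ be the next piece of $\Lambda_m(\Pi)$, starting at $\zeta_m$. If $t_m-b_m>\lambda_m$, take $\ell_m=\lambda_m/2$. Otherwise take the whole remaining piece, set $n'=m+1$ and stop. The remaining piece always has horizontal length at least $4$, so \eqref{eq:adm} holds.

This process does stop. Otherwise $t_m>b_m$ for all $m$, and
\[
\frac{t_{m+1}}{b_{m+1}}=\frac{s_m-r_m}{b_m-r_m}\le\frac{t_m}{b_m}\Bigl(1-\frac1{8C_0K^2(m+2)}\Bigr)\Bigl(1-\frac{r_m}{b_m}\Bigr)^{-1}.
\]
Here $r_m/b_m\le d_{m-1}^{-1/2}$ is summable, while $\sum1/(m+2)$ diverges. So $t_m/b_m\to0$, a contradiction. We have now established $(S_b)$ and $(S_d)$.

\smallskip\noindent\textbf{Pulling back to time $n$.}
From now on $F=f_{n'}$. Let $\Pi_{n'}=[\zeta_{n'}-2,\zeta_{n'}]$, and $\Pi_m=\Gamma_m\cup L_m^{-1}(\Pi_{m+1})$ for $n\le m<n'$. So $\Pi_n$ is $\Pi$ prolonged by a horizontal segment of length less than $d_n^{-2}$.

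We construct curves $\beta_m$ by downward induction, starting with $\beta_{n'}=\Pi_{n'}$, such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\beta_m$ begins with $\Gamma_m$ and ends at $H_m\circ\dots\circ H_{n'-1}(\zeta_{n'}-2)$;
\item $\beta_m$ and $\Pi_m$ can be parametrised so that they stay within $2d_m^{-2}$ of each other;
\item $F^{n'-m}(\exp\beta_m)\subset Z_{n'}$.
\end{enumerate}
Given $\beta_{m+1}$, let $\zeta'$ be the point of its initial arc with real part $t_{m+1}-3d_m^{-2}$. The part of $\beta_{m+1}$ after $\zeta'$ lies in the strip in \eqref{eq:inv}. The slope of the initial arc is at most $d_m^{1/4}$, so
\[
|H_m(\zeta')-\xi_m|\le7d_m^{-11/4}\le d_m^{-2},\qquad \re H_m(\zeta')\le s_m-2d_m^{-3}\le s_m-\omega,
\]
where $\omega$ is the parameter of step $m$. Let $\beta_m$ follow $\Gamma_m$, then the polygonal path with vertices $\xi_m$, $\xi_m-\omega$, $H_m(\zeta')$, and then the image under $H_m$ of the part of $\beta_{m+1}$ after $\zeta'$. Properties (i) and (ii) follow from \eqref{eq:inv}. The exponentials of the first two pieces lie in $E_m$, so by $(P_4)$ they are mapped into $\Delta_{n'}$. The exponential of the last piece is mapped by $F$ into $\exp\beta_{m+1}$. This proves (iii).

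\smallskip\noindent\textbf{Pulling back to time $0$.}
By $(P_5)$ we have $F^n(\psi(\zeta))=e^{\zeta+\eta(\zeta)}$ on $\mathcal N$, with $|\eta|\le e^{-d_n}$. Lemma \ref{lem:rouche} gives a holomorphic map $H$, defined at the points of $\mathcal N$ more than $\sigma/2$ from $\partial\mathcal N$, with
\[
F^n\circ\psi\circ H=\exp,\qquad|H(\zeta)-\zeta|\le e^{-d_n}.
\]
Let $\beta$ be the part of $\beta_n$ after $\zeta_n-2$. By (ii), and since $3d_n^{-2}<\sigma/2$, it lies in the domain of $H$. Define
\[
\gamma_{n'}=\gamma_n\cup\psi\bigl([\zeta_n-2,H(\zeta_n-2)]\bigr)\cup\psi(H(\beta)),\qquad
\psi_{n'}=\psi\circ H\circ H_n\circ\dots\circ H_{n'-1}.
\]
By $(P_5)$ and $(S_b)$, $F^n$ maps the first two parts of $\gamma_{n'}$ into $E_n$, so $F^{n'}$ maps them into $\Delta_{n'}$. Together with (iii), this gives $F^{n'}(\gamma_{n'})\subset Z_{n'}$.

By \eqref{eq:inv}, the composition $H_n\circ\dots\circ H_{n'-1}$ is defined on $\mathcal S_{n'}$ and differs from $\Lambda_{n'}^{-1}$ by at most $2e^{-d_n/3}$. It therefore maps vertical lines to curves within $\sigma/4$ of the line $\re\zeta=b$, with unbounded imaginary part. Hence $\psi_{n'}$ is well defined and bounded by $e^{t_0}$, and its argument is unbounded on vertical lines. Also $F^{n'}\circ\psi_{n'}=\exp$, and $\psi_{n'}(\zeta_{n'}-2)\in\gamma_{n'}$ by (i). This proves $(S_a)$.

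\smallskip\noindent\textbf{Density.}
A point of $\mathcal C_n$ can be written as $\psi(\zeta)$, where $\re\zeta=t_n-6$ and $\zeta$ is within $\pi D$ of the midpoint of the slanted edge of $\Pi$. By \eqref{eq:theta}, the horizontal distance from $\zeta$ to that edge is at most $2/(n+1)$. So $\zeta$ is within $3/(n+1)$ of $H(\beta)$. Cauchy's estimate gives $|\psi'|\le e^{t_0}$ for $t_n-9\le\re\zeta\le t_n-3$, and $(S_c)$ follows.
\end{proof}

\section{The limiting function: the proof of Theorem \ref{thm:main}}
Apply Theorem \ref{thm:round} repeatedly, starting at $n=0$. We call the times $n$ at which it is applied \emph{starting times}. By $(P_2)$, the polynomials $f_m$ converge locally uniformly to an entire function $f$.

\paragraph{The order.}
Let $e^{s_m-1}\le r\le e^{s_{m+1}-1}$, so that $R_{m+1}\le r^2$. By $(P_2)$ and \eqref{eq:Q},
\[
\log M_f(r)\le3+d_m^2+2d_{m+1}^{1/2}\log r+d_{m+1}\log^+\frac r{R_{m+1}}\le Cr^{\rho_{m+1}}\log r.
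\]
On the other hand, $(P_3)$ gives
\begin{equation}\label{eq:circle}
\log|f(z)|\ge d_m-1\qquad\text{for }|z|=eR_m.
\end{equation}
So $f$ is transcendental and has order $\rho$. Its lower order is zero, because $\log M_f(e^{s_m-1})\le d_ms_m$ and $(\log d_m)/s_m\to0$.

\paragraph{The attracting component.}
On $B(0,R_0/e)$, the function $f$ is within $3e^{-d_0}$ of $z^2$. It therefore has a quadratic-like restriction with an attracting fixed point near $0$. By the straightening theorem \cite{DH}, the immediate basin $V$ of this point is a Jordan domain, and $f|_{\partial V}$ is conjugate to $z^2$ on the unit circle. We have $0\in V$ and $\overline V\subset B(0,2)$, and the periodic points on $\partial V$ are repelling.

\paragraph{The component $U$.}
By $(P_4)$, the iterates of $f$ tend to infinity uniformly on each $E_m$, so the interior of $E_m$ lies in $\mathcal F(f)$. If $n$ is a starting time, then $f^n(\gamma_n)$ lies in the interior of $E_n$, by $(P_5)$ and $(S_b)$. Hence the increasing continua $\gamma_n$ lie in a single Fatou component $U$.

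\paragraph{Fast escaping points overtake $U$.}
We claim that
\begin{equation}\label{eq:slow}
\text{if }z\in A(f),\text{ then }|f^m(z)|\ge e^{t_m}\text{ for all large }m.
\end{equation}
By $(P_3)$, the Taylor coefficient of $z^{d_m}$ in $f$ has modulus at least $\frac12R_m^{-d_m}$. Therefore $\log M_f(e^t)\ge L_m(t)-1$ for all $t$ and $m$. Let $\tau_j=\log M_f^j(R)$, and let $j(m)$ be the least $j$ with $\tau_j\ge t_m$. If $\tau_j\ge t_m$, then
\[
\tau_{j+1}\ge L_m(t_m)-1=t_{m+1}+d_m\ell_m-1\ge t_{m+1}+15.
\]
So $m-j(m)$ is non-decreasing.

Now let $n\ge2$ and $n'$ be consecutive starting times, and let $j=j(n-2)+1$. Then $\tau_j\ge t_{n-1}+15\ge b+1$, with $b$ as in $(S_d)$. Since $L_m(t+1)-1\ge L_m(t)+1$, we obtain $\tau_{j+n'-n}\ge t_{n'}$. Thus $m-j(m)$ increases by at least one between $m=n-2$ and $m=n'$. So $m-j(m)\to\infty$, which proves \eqref{eq:slow}.

\paragraph{The boundary of $U$.}
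Let $p\in\partial V$ and $\varepsilon>0$. Since $p\in\mathcal J(f)$, there is $z\in A(f)$ with $|z-p|<\varepsilon$. Let $n$ be a large starting time. By $(P_5)$ we have $2<|f^n|<e^{t_n}$ on $\mathcal C_n$.

The lower bound shows that $\mathcal C_n$ avoids $\overline V$. So it winds around $p$, as it does around $0$. The upper bound, \eqref{eq:slow} and the maximum principle show that it does not wind around $z$. Hence $\mathcal C_n$ meets the segment $[p,z]$, and $(S_c)$ gives
\[
\dist(p,U)\le\varepsilon+\frac{3e^{t_0}}{n+1}.
\]
Thus $p\in\overline U\cap\mathcal J(f)=\partial U$, and we have proved that $\partial V\subset\partial U$.

\paragraph{The component $U$ is bounded and wandering.}
As $\partial U$ contains a fixed point, Lemma \ref{lem:koebe} applies, and $U$ is simply connected. Suppose that a curve $\alpha\subset U$ joins $e^{\zeta_0}$ to the circle $|z|=eR_1$. Each curve $f^m(\alpha)$ meets $\Delta_m$, and $\Delta_m\subset B(0,eR_{m+1})$. If $f^{m-1}(\alpha)$ meets the circle $|z|=eR_m$, then by \eqref{eq:circle} the curve $f^m(\alpha)$ contains a point of modulus at least $e^{d_m-1}>eR_{m+1}$. By induction this happens for every $m\ge1$. Since $d_m-t_m\to\infty$, it contradicts Lemma \ref{lem:koebe}.

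So $U$ is bounded, and hence so is each $U_m$. The iterates tend to infinity in $U$, so no $U_m$ is periodic. Thus $U$ is a wandering domain. \qed

\section{Functions of positive lower order}
\subsection{Proof of Proposition \ref{prop:no}}
If $f$ has order less than $\frac12$ and positive lower order, then the plane is exhausted by bounded domains whose boundaries lie in $A(f)$; see \cite[Section 8]{RS12} and \cite[Section 7]{BR}. Suppose that a boundary point of a wandering domain $U$ has a bounded orbit, and let $G$ be one of these domains containing that orbit. Each $\overline{U_n}$ contains a point of the orbit, so $U_n$ meets $G$ and does not meet $A(f)$. Hence $U_n\subset G$ for all $n$, contrary to \cite{DPU,PRW}. \qed

\subsection{Proof of Theorem \ref{thm:jordan}}
Here one application of Proposition \ref{prop:dbar} suffices, because the model is expanding.

\paragraph{The model map.}
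The Jordan domain
\[
V_0=\{re^{i\theta}:0<r<1,\ r<\theta<\tfrac32r\}
\]
has $0$ on its boundary, and the domains $2^nV_0$, $n\in\mathbb Z$, are pairwise disjoint. Put
\[
\Psi(\xi)=(6+\log(1+\xi))^4-6^4,\qquad E=\Psi\Bigl([0,\infty)\cup\bigcup_{n\ge0}2^n\overline{V_0}\Bigr).
\]
The map $\Psi$ is injective for $\re\xi\ge0$, and $E$ is closed and connected. If $\re\xi\ge0$ and $\log(1+\xi)=x+iy$, then $|y|<\pi/2$ and $x\ge-\log\cos y\ge y^2/2$. It follows that $\re z\ge0$ and $|\im z|\le C(1+|z|)^{3/4}$ on $E$.

With $\kappa=(z+6^4)^{1/4}$, the function
\[
F(z)=\bigl(\kappa+\log(2-e^{6-\kappa})\bigr)^4-6^4=z+4(\log2)z^{3/4}+O(|z|^{1/2})
\]
is holomorphic for $\re z>-10$. It satisfies $F(\Psi(\xi))=\Psi(2\xi)$, so $F(E)\subset E$. For $\re\xi\ge0$,
\[
|F'(\Psi(\xi))|=\Bigl|\frac{2+2\xi}{1+2\xi}\Bigr|\cdot\Bigl|\frac{6+\log(1+2\xi)}{6+\log(1+\xi)}\Bigr|^3>1.
\]
Combining this with the expansion of $F$ and Cauchy's estimates, we find $c_0>0$ such that
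\begin{equation}\label{eq:expand}
|F'(z)|\ge1+c_0(1+|z|)^{-1/4},\qquad|F''(w)|\le\frac C{1+|z|}\qquad(z\in E,\ |w-z|\le1).
\end{equation}
For $z\in E\setminus\{0\}$, the numbers $|F^n(z)|$ and $|(F^n)'(z)|$ are comparable to $n^4$ and $n^3$, respectively.

\paragraph{The subharmonic function.}
Let $\Omega$ be the component of $\{\dist(z,E)>2\}$ that contains $-3$. It is simply connected. The function $v=\re\sqrt{-z}$ is positive and harmonic in $\Omega$, and $v\le C\re(-z)^{1/4}$ on $\partial\Omega$. Subtract from $v$ its Poisson integral in $\Omega$, and extend the difference by zero. This gives a continuous subharmonic function $u$, positive and harmonic in $\Omega$, with
\[
v-C|z|^{1/4}\le u\le v\quad\text{in }\Omega.
\]
Let $Y=[0,\infty)\cup\bigcup_{n\in\mathbb Z}2^n\overline{V_0}$, and choose a sequence $(b_j)$ dense in $\{0<\arg\xi<\pi/2\}\setminus Y$. Every point of $\partial V_0\setminus\{0\}$ is a limit of a subsequence.

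Fix $j$. In the coordinate $\kappa-6-n\log2$, as $n\to\infty$, the $2$-neighbourhood of $E$ converges locally to $\log Y$, and $\Psi(2^nb_j)$ converges to $\log b_j$. By increasing $r$ with $\theta/r$ fixed, we can join $\log b_j$, outside $\log Y$, to a point with a large fixed imaginary part. At that point $u\ge v-C|z|^{1/4}\ge n$ for large $n$. Harnack's inequality now gives $u(\Psi(2^nb_j))\ge c_jn$ for large $n$, where $c_j>0$.

Choose $n_j$ increasing rapidly, and put $a_j=\Psi(2^{n_j}b_j)$ and $\delta_j=\dist(a_j,\partial\Omega)$. We can arrange that $u(a_j)\ge|a_j|^{1/5}$ and $\delta_j\ge1$, and that the disks $B(a_j,\delta_j)$ are disjoint and lie in the right half-plane. Let $G_j$ be the Green function of $\Omega$ with pole $a_j$, extended by zero. On the circle $|z-a_j|=\delta_j/2$ we have $G_j\le C$ by Koebe's theorem, and $u\ge u(a_j)/3$. So $G_j\le3Cu/u(a_j)$ outside this circle. If $n_j$ increases fast enough, then
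\[
u_1=u-\sum_jG_j
\]
satisfies $u/2\le u_1\le u$ outside the disks $B(a_j,\delta_j/2)$. Hence $u_1$ is subharmonic in $\C$, with a logarithmic pole at each $a_j$. These poles play the role of the punctures in \cite{GP}.

\paragraph{Bounding the integral.}
Let $\chi$ be a Lipschitz cut-off function that vanishes for $\re z\le-9$ and on the disks $B(a_j,\delta_j/2)$, and equals $1$ on the part of $\{\re z\ge-8\}$ outside the disks $B(a_j,3\delta_j/4)$. On the support of $\nabla\chi$ we have $u_1\ge c(1+|z|)^{1/5}$. Apply Proposition \ref{prop:dbar} to $h=\chi z^3F$ with the weight $ku_1$. By dominated convergence, $I\to0$ as $k\to\infty$.

For $k\ge2$, the resulting function $g$ vanishes at every $a_j$, by \eqref{eq:L2}. Within distance $1$ of $E$ it satisfies $|g-z^3F|\le CI(1+|z|^2)$. Its Taylor polynomial $g_2$ of degree two at $0$ thus has coefficients $O(I)$. Put $f=(g-g_2)/z^3$. Given $\varepsilon>0$, we obtain for large $k$ that
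\begin{equation}\label{eq:fF}
|f(z)-F(z)|\le\frac\varepsilon{1+|z|}\quad\text{if }\dist(z,E)<1,\qquad f(a_j)\to0,\qquad\log M_f(r)=O(\sqrt r).
\end{equation}
The function $(f(z)-f(0))/z$ is non-constant and bounded on $[0,\infty)$. So $f$ is transcendental, and $\log M_f(r)\ge c\sqrt r$ for large $r$ by the Phragm\'en--Lindel\"of theorem.

\paragraph{The wandering domain.}
We use a standard shadowing argument. By \eqref{eq:expand} and \eqref{eq:fF}, we can choose a small $\delta>0$, and then $\varepsilon\le c_0\delta/2$, so that
\begin{equation}\label{eq:der}
|f'(w)-F'(z)|\le\frac{c_0}{2(1+|z|)}\qquad(z\in E,\ |w-z|\le2\delta).
\end{equation}
Then $f$ expands distances in $B(z,2\delta)$ by a factor of at least $1+\frac{c_0}2(1+|z|)^{-1/4}$, and $f(\overline B(z,\delta))\supset\overline B(F(z),\delta)$.

The series $\sum_n(1+|F^n(z)|)^{-1/4}$ diverges locally uniformly on $E$. So the pull-backs of $F^n(z)$ under the corresponding branches of $f^{-n}$ converge locally uniformly to a point $\Theta(z)\in\overline B(z,\delta)$. The map $\Theta$ is continuous, holomorphic in the interior of $E$, and satisfies $f\circ\Theta=\Theta\circ F$. It is injective, because the distance between two distinct $F$-orbits in $E$ tends to infinity.

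Thus $U=\Theta(\Psi(V_0))$ is a bounded Jordan domain, and $p=\Theta(0)\in\partial U$ is a repelling fixed point. The domains $f^n(U)=\Theta(\Psi(2^nV_0))$ are pairwise disjoint, and $f^n\to\infty$ locally uniformly in $U$. It remains to show that $\partial U\subset\mathcal J(f)$, since then each $f^n(U)$ is a Fatou component.

Suppose that $z=\Theta(\Psi(\xi))\in\mathcal F(f)$, where $\xi\in\partial V_0\setminus\{0\}$. Let $W_n$ be the Fatou component containing $f^n(z)$. Then $U\subset W_0$, so $p\in\partial W_0$ and Lemma \ref{lem:koebe} applies. The errors in \eqref{eq:der} are summable along the orbit, so $|(f^n)'(z)|\ge cn^3$. By the Schwarz--Pick lemma and Koebe's theorem, $W_n\supset B(f^n(z),c_1n^3)$ for some $c_1>0$.

Take a subsequence along which $b_j\to\xi$. Then $|a_j-f^{n_j}(z)|=o(n_j^3)$, so the hyperbolic distance from $a_j$ to $f^{n_j}(z)$ in $W_{n_j}$ tends to zero. Lemma \ref{lem:koebe} now gives
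\[
|f(a_j)-p|\ge c\,|f^{n_j+1}(z)-p|\to\infty,
\]
which contradicts \eqref{eq:fF}. \qed

\begin{thebibliography}{MRW25}\small\setlength{\itemsep}{0pt}
\bibitem[Bak84]{Baker} I.~N. Baker, Wandering domains in the iteration of entire functions, \emph{Proc. London Math. Soc.} (3) 49 (1984), 563--576.
\bibitem[BR25]{BR} W. Bergweiler and L. Rempe, The escaping set in transcendental dynamics, arXiv:2507.11370.
\bibitem[Boc21]{Boc} L. Boc Thaler, On the geometry of simply connected wandering domains, \emph{Bull. London Math. Soc.} 53 (2021).
\bibitem[DH85]{DH} A. Douady and J.~H. Hubbard, On the dynamics of polynomial-like mappings, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 18 (1985), 287--343.
\bibitem[DPU26]{DPU} K. Drach, L. Pardo-Sim\'on and B. U\v cakar, Bounded-orbit wandering domains do not exist, arXiv:2609.30103.
\bibitem[EL87]{EL} A. Eremenko and M. Lyubich, Examples of entire functions with pathological dynamics, \emph{J. London Math. Soc.} (2) 36 (1987), 458--468.
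\bibitem[EGP23]{EGP} V. Evdoridou, A. Gl\"ucksam and L. Pardo-Sim\'on, Unbounded fast escaping wandering domains, \emph{Adv. Math.} 417 (2023).
\bibitem[EMR26]{EMR} V. Evdoridou, D. Mart\'i-Pete and L. Rempe, Wandering dynamics of transcendental functions, arXiv:2602.09952.
\bibitem[GP25]{GP} A. Gl\"ucksam and L. Pardo-Sim\'on, Simply connected wandering domains of small order entire functions, arXiv:2511.23343.
\bibitem[H\"or94]{Hor} L. H\"ormander, \emph{Notions of Convexity}, Birkh\"auser, 1994.
\bibitem[MRW25]{MRW} D. Mart\'i-Pete, L. Rempe and J. Waterman, Eremenko's conjecture, wandering lakes of Wada, and maverick points, \emph{J. Amer. Math. Soc.} 38 (2025).
\bibitem[PRW26]{PRW} N. Prochorov, L. Rempe and J. Waterman, Absence of bounded-orbit wandering domains, arXiv:2609.28279.
\bibitem[RS11]{RS11} P.~J. Rippon and G.~M. Stallard, Boundaries of escaping Fatou components, \emph{Proc. Amer. Math. Soc.} 139 (2011), 2807--2820.
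\bibitem[RS12]{RS12} P.~J. Rippon and G.~M. Stallard, Fast escaping points of entire functions, \emph{Proc. London Math. Soc.} (3) 105 (2012), 787--820.
\bibitem[RS13]{RS13} P.~J. Rippon and G.~M. Stallard, A sharp growth condition for a fast escaping spider's web, \emph{Adv. Math.} 244 (2013), 337--353.
\end{thebibliography}
\end{document}
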